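\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\mathfrak{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\QIC}{\mathrm{QIC}}
\newcommand{\GAP}{\mathrm{GAP}}
\newcommand{\acc}{\mathrm{acc}}

\title{The Quantum Space Complexity of Large Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much memory a quantum algorithm needs to approximate the frequency moment $F_k$, $k>2$, of a data stream over $n$ items. Classically the answer for one pass is $n^{1-2/k}$, up to poly-log factors. The classical lower bound rests on multi-party Set-Disjointness, and we observe that this problem is polynomially easier for quantum players: it cannot give an exponent above $1-3/k$.

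We show that the classical exponent is nevertheless correct. Every one-pass quantum algorithm needs $\Omega(n^{1-2/k}/\log n)$ qubits, even if the stream has only insertions. When deletions are allowed, we show that $P$ passes and $S$ qubits require $P^2S=\Omega(n^{1-2/k}/\log^2 n)$. For $k\ge3$ this matches the algorithm of Hamoudi and Magniez (ICALP'19) up to poly-log factors and settles the question of its optimality.

The first bound adapts the approach of Chattopadhyay and Rudra (ICALP'15) to communication on networks. Its ingredients are (i) a linear program with one information constraint for each cut of a path; (ii) a hard distribution that mixes logarithmically many distance scales; and (iii) an operator inequality showing that a random choice of scale prevents small signals from adding up coherently. The second bound combines quantum information complexity with the polynomial method.
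\end{abstract}

\section{Introduction}

A vector $f\in\Z^n$, initially zero, is modified by a stream of at most $n^2$ updates. In an \emph{insertion-only} stream each update adds $1$ to one coordinate. In a \emph{turnstile} stream it adds an integer of absolute value at most $n^2$. For a fixed real $k>2$, the task is to approximate the frequency moment $F_k=\sum_i|f_i|^k$ of the final vector. A \emph{quantum streaming algorithm} with space $S$ keeps a register of $S$ qubits, which includes any classical memory. It reads the stream $P$ times in the same order. For each update it applies a quantum channel to the register. The channel may depend on the update, its position, the pass, and a random string that is not charged for. At the end the register is measured. We say that the algorithm \emph{approximates} $F_k$ if, on every stream, its output lies in $[F_k/2,2F_k]$ with probability at least $2/3$. Implied constants may depend on $k$.

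The classical version of this problem goes back to Alon, Matias and Szegedy~\cite{AMS99}. Indyk and Woodruff~\cite{IW05} gave a one-pass algorithm with $\tilde O(n^{1-2/k})$ bits, and $O(n^{1-2/k})$ bits suffice for insertion-only streams when $k>3$~\cite{BKSV14}. A sequence of works~\cite{BJKS04,CKS03,Gro09,Jay09} established the lower bound $PS=\Omega(n^{1-2/k})$.

Quantum memory can help in streaming, even exponentially and in a single pass~\cite{LeG09,GKKRW07,Kal21,KPV24}. For frequency moments, Montanaro~\cite{Mon16} found savings with several passes. Hamoudi and Magniez~\cite{HM19} then gave, for $k\ge3$, a turnstile algorithm with $S=\tilde O(1+n^{1-2/k}/P^2)$, and left its optimality open. To our knowledge it was not known whether quantum memory lowers the exponent $1-2/k$ even for one pass over an insertion-only stream.

The best lower bounds we know of come from Jain, Radhakrishnan and Sen~\cite{JRS03}, who carried the information argument of~\cite{BJKS04} over to quantum protocols. For insertion-only streams the relevant problem is promise Set-Disjointness. Here $t$ players hold subsets of $[n]$ that are either pairwise disjoint, or share one common element and are otherwise disjoint. A one-pass algorithm solves it for $t=\Theta(n^{1/k})$, with each player forwarding the memory to the next. Classically some message must have $\Omega(n/t^2)$ bits. The argument of~\cite{JRS03} gives $\Omega(n/t^3)$ qubits, and hence space $\Omega(n^{1-3/k})$. For turnstile streams one can use the two-party $L_\infty$ problem instead. There the bound of~\cite{JRS03} has the right form for one message, but its exponent worsens as messages are added.

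The lost factor of $t$ is real. Let the players keep one qubit for each item. Each player resets the qubits of the items she does not hold, and rotates the others by an angle of about $1/t$. The qubit of a common element is never reset and turns through a right angle. Every other qubit stays close to $|0\rangle$, so the state compresses well (Appendix~\ref{app:disj}):

\begin{prop}\label{prop:disj}
Promise Set-Disjointness for $t\ge2$ players with sets of size at most $2n/t$ has a one-way quantum protocol with bounded error in which every message has $O((n/t^3+\log n)\log n)$ qubits.
\end{prop}

A quantum lower bound with exponent $1-2/k$ therefore needs a different hard instance.

\section{Our Results}

Our main result is that quantum memory saves at most a poly-log factor in one pass.

\begin{thm}\label{thm:onepass}
For every fixed $k>2$, a one-pass quantum algorithm that approximates $F_k$ on insertion-only streams has
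\[S\ge\Omega\left(\frac{n^{1-2/k}}{\log n}\right).\]
\end{thm}

For example, take $k=3$. Theorem~\ref{thm:onepass} gives $\Omega(n^{1/3}/\log n)$ qubits, while by Proposition~\ref{prop:disj} the corresponding Set-Disjointness instances can be solved with messages of $O(\log^2 n)$ qubits.

With several passes quantum algorithms do gain. For turnstile streams we determine by how much.

\begin{thm}\label{thm:multipass}
For every fixed $k>2$ and every $P\ge1$, a $P$-pass quantum algorithm that approximates $F_k$ on turnstile streams has
\[P^2S\ge\Omega\left(\frac{n^{1-2/k}}{\log^2 n}\right).\]
\end{thm}

Together with~\cite{HM19}, this shows that for $k\ge 3$ the optimal space is $\tilde\Theta(1+n^{1-2/k}/P^2)$. We do not obtain this trade-off for insertion-only streams; see Section~\ref{sec:open}.

The plan for Theorem~\ref{thm:onepass} comes from the work of Chattopadhyay and Rudra~\cite{CR15} on classical communication in networks, which builds on~\cite{CRR14}. They fix one input distribution, write one constraint for each cut of the network, and combine the constraints through a linear program. For Set-Disjointness they grow balls around the terminals, and use a hard distribution that depends on the network and mixes logarithmically many scales of this growth. A one-pass algorithm is a protocol on a path, and we use both ideas there. Theorem~\ref{thm:multipass} involves only one cut and follows a different route, due to Braverman, Garg, Ko, Mao and Touchette~\cite{BGKMT18}.

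\section{Key Technical Results and Our Techniques}

We now state two communication lower bounds. Theorems~\ref{thm:onepass} and~\ref{thm:multipass} follow from them by short reductions, given in Appendix~\ref{app:apps}.

\subsection{A Result on the Cuts of a Path}\label{sec:path}

Fix an integer $t\ge2$ and put
\[L=\lceil\log t\rceil,\qquad T=100\,t\,(L+2).\]
Players $1,\dots,T$ sit on a path. The input is a matrix $X\in\{0,1\}^{n\times T}$, and player $u$ holds the bits $X_{i,u}$ for $i\in[n]$. In a \emph{path protocol} of width $S$, a register of $S$ qubits starts in a fixed state and visits the players in order. Each player applies a channel that depends on her bits. The register is then measured, and the protocol accepts or rejects.

Under the \emph{null distribution} the entries of $X$ are independent, and each equals $1$ with probability $1/T$. The \emph{planted distribution} modifies a null sample as follows, with all choices independent.
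\begin{enumerate}
\item Pick an item $i\in[n]$ and a position $u_1\in[T/2]$ uniformly.
\item For $m=1,\dots,t$, pick a scale $\ell_m\in\{0,\dots,L\}$ and put $u_{m+1}=u_m+2^{\ell_m}$. Scale $\ell$ has probability $\pi_\ell$, where
\[\pi_\ell=2^{-\ell-1}\quad(\ell<L),\qquad \pi_L=2^{-L}.\]
\item Set $X_{i,u_m}=1$ for every $m\le t$ with $u_m\le T$.
\end{enumerate}
The expected gap is $L/2+1$. By Markov's inequality, all $t$ positions are at most $T$ with probability at least $0.99$.

\begin{thm}\label{thm:path}
If a path protocol of width $S$ accepts the planted distribution with probability at least $1/4$ more than the null distribution, then
\[S\ge\Omega\left(\frac{n}{t^2\log t}\right).\]
\end{thm}

\subsubsection{Proof Overview}

Let $y_{u,g}$ be the squared distance by which one extra occurrence of a random item at player $u$ has moved the register, measured $g$ players later under the null distribution. The cut after player $s$ carries $S$ qubits. This gives the constraint $\sum_{u\le s}y_{u,s-u}\le TS/n$. In particular, a typical occurrence moves the register by at most about $\sqrt{TS/n}$. Adding $t$ such distances gives a bound of about $n/t^3$. We would like to add their squares instead.

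The obstacle is the cross term between a new perturbation and the deviation accumulated so far. The protocol of Proposition~\ref{prop:disj} exploits this term. It places the accumulated deviation in a qubit that is about to be reset, knowing that the next player will preserve it. Under our distribution the next occurrence is at distance at least $2^\ell$ with probability $2^{-\ell}$, whatever has happened before. So we split the new perturbation by how long it survives. A part that survives for about $2^\ell$ steps can interfere only with a part of the old deviation that a gap of that length would erase. The expected erasure pays for the cross term, at a price of $O(2^\ell y_{u,2^\ell-1})$.

Lemma~\ref{lem:scales} makes this precise. It takes one distinguishing test for each scale and merges them by repeated harmonic means. The difference between the arithmetic and harmonic means is the erasure term. Finally, the total price is a linear function of $y$, and the cut constraints bound it for all scales at once (Lemma~\ref{lem:lp}). The only logarithmic loss comes from the expected length of a gap.

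\subsection{From Few Messages to Many Copies}

Let $3\le t\le n$ and $4t\le q\le n^2$. Call an element of $\Z_q$ \emph{light} if it lies in $\{-1,0,1\}$, and \emph{heavy} if it lies in $\pm t+\{-1,0,1\}$. In the problem $\GAP_{n,t,q}$, Alice has $a\in\Z_q^n$ and Bob has $b\in\Z_q^n$. Either all coordinates of $a-b$ are light, or one is heavy and the rest are light. Bob must decide which. This is a cyclic version of the $L_\infty$ problem.

\begin{thm}\label{thm:gap}
Every quantum protocol for $\GAP_{n,t,q}$ with $r$ messages, arbitrary prior entanglement and error at most $2/5$ communicates
\[\Omega\left(\frac{n}{t^2\,r\log^2 n}\right)\quad\text{qubits}.\]
\end{thm}

\subsubsection{Proof Overview}

As in~\cite{BGKMT18}, a protocol with $C$ qubits gives a protocol for one coordinate whose information cost on light inputs is about $C/n$. Making the coordinate heavy with a small probability $w$ raises this cost by $\tilde O(rw)$. Compressing $M$ independent copies gives a protocol that finds about $wM$ heavy coordinates with $M\cdot\tilde O(C/n+rw)$ qubits.

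At this point~\cite{BGKMT18} use a known direct product theorem. We prove the bound we need directly. Let $p(z)$ be the probability of finding many heavy coordinates when each coordinate is heavy with probability $z$. The polynomial $p$ vanishes to high order at $0$. The noise in $\{-1,0,1\}$ damps Fourier coefficients enough to bound $p$ on a complex disc of radius $1/(2t^2)$. These two facts force $\Omega(M\sqrt w/t)$ qubits, and we finish by taking $\sqrt w$ to be about $1/(tr)$.

\section{Open Questions}\label{sec:open}

Two questions remain.
\begin{enumerate}
\item Does $P^2S=\tilde\Omega(n^{1-2/k})$ hold for insertion-only streams? The proof of Theorem~\ref{thm:path} uses the independence of the next gap from the current state, and this fails in a second pass.
\item Is the factor $\log n$ in Theorem~\ref{thm:onepass} needed? For $k>3$ it is all that separates our bound from the classical algorithm of~\cite{BKSV14}.
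\end{enumerate}

\section*{Notes on the Appendix}

Hilbert spaces are finite dimensional and logarithms are to base $2$. We use standard facts about quantum entropy and fidelity, which can be found in~\cite{Wat18}. Write $F(\sigma,\tau)=\|\sqrt\sigma\sqrt\tau\|_1$ for the fidelity and $\beta(\sigma,\tau)=\sqrt{2-2F(\sigma,\tau)}$ for the Bures distance. By Uhlmann's theorem, $\beta$ is the least Euclidean distance between purifications of $\sigma$ and $\tau$. It does not increase under channels, and
\[\|\sigma-\tau\|_1\le2\beta(\sigma,\tau),\qquad \beta(\sigma,\tau)^2\le-2\log F(\sigma,\tau)\le D(\tau\|\sigma).\]
The adjoint $\Lambda^*$ of a channel $\Lambda$ is positive and unital. Choi's inequality~\cite{Choi74} states that
\begin{equation}\label{eq:choi}
\Lambda^*(B)^{-1}\preceq\Lambda^*(B^{-1})\qquad\text{for every }B\succ0.
\end{equation}

\appendix

\section{Related Work}

Summing, over all pairs of times, what the memory knows about an earlier update is an idea from the classical work of Braverman, Garg and Woodruff~\cite{BGW20}. Braverman and Zamir~\cite{BZ25} add information across scales to obtain the tight classical bound for $F_2$. In those papers the scales contribute an extra logarithmic factor. Here they recover a polynomial factor that is otherwise lost to interference. The classical Set-Disjointness proofs~\cite{BJKS04,Gro09,Jay09} depend on the rectangle property of transcripts, which quantum protocols lack.

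Kallaugher and Parekh~\cite{KP22} proved a tight one-pass quantum lower bound for Max-Cut by Fourier-analytic methods. Magniez and Nayak~\cite{MN20} study quantum protocols on a path with inputs only at its two ends, and count rounds.

For two-party Set-Disjointness with $r$ messages, the bound $\Omega(n/r^2)$ of~\cite{JRS03} was improved to $\tilde\Omega(n/r)$ in~\cite{BGKMT18}, and recently to $\Omega(n/r)$ by Yao and Zhou~\cite{YZ26}. These results cover $L_\infty$ with a small constant gap. Encoding each AND as a distance cannot produce a gap above $3$, by the triangle inequality, whereas frequency moments need a gap of $n^{1/k}$. Our use of polynomials in Appendix~\ref{app:gap} is modelled on Razborov~\cite{Raz03} and on Klauck, \v{S}palek and de Wolf~\cite{KSW07}.

\section{Information Constraints via an LP}\label{app:lp}

Fix a path protocol of width $S$. Let $\cE_u$ be the channel of player $u$, averaged over her bits under the null distribution. Let $\cE_u^i$ be the same average conditioned on $X_{i,u}=1$. For $u>T$ let both be the identity. Let $\sigma^0$ be the initial state. For $u\le s$ define
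\[\sigma^s=\cE_s\cdots\cE_1(\sigma^0),\qquad
\tau_i^{u,s}=\cE_s\cdots\cE_{u+1}\cE_u^i(\sigma^{u-1}),\qquad
\beta_i(u,s)=\beta(\sigma^s,\tau_i^{u,s}).\]
The players' inputs are independent. Hence $\sigma^s$ is the state after player $s$ under the null distribution, and for $u\le T$ the state $\tau_i^{u,s}$ is the same state conditioned on $X_{i,u}=1$. For $u>T$ we have $\beta_i(u,s)=0$. Put
\[y_{u,g}=\frac1n\sum_{i=1}^n\beta_i(u,u+g)^2 .\]
Consider the following linear program, with variables $y_{u,g}$ for $u\in[T]$ and $g\ge0$:
\[\max\ \sum_{u=1}^T\sum_{\ell=0}^L2^\ell\,y_{u,2^\ell-1}\]
subject to
\begin{align*}
\sum_{u\le\min(s,T)}y_{u,s-u}&\le TS/n&&\text{for every cut }s\ge1,\\
y_{u,g}\ \ge\ y_{u,g+1}&\ge0&&\text{for every }u\text{ and }g.
\end{align*}

\begin{lemma}\label{lem:lp}
The values $y_{u,g}$ of a path protocol are feasible, and the program has value at most $4T^2S/n$.
\end{lemma}
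\begin{proof}
Monotonicity in $g$ holds because channels do not increase $\beta$. Let $W$ be the register after player $s$ under the null distribution. The entries of $X$ are classical and independent, so
\[\sum_{i,u}I(X_{i,u};W)\le I(X;W)\le S.\]
For $u\le\min(s,T)$, the quantity $I(X_{i,u};W)$ is the average relative entropy of the two conditional states with respect to $\sigma^s$. It is therefore at least $\frac1TD(\tau_i^{u,s}\|\sigma^s)\ge\frac1T\beta_i(u,s)^2$. This gives the constraint for cut $s$.

Now let $y$ be any feasible point. For $\ell\ge1$, monotonicity gives $2^\ell y_{u,2^\ell-1}\le2\sum_{g=2^{\ell-1}}^{2^\ell-1}y_{u,g}$. So the objective is at most $2\sum_u\sum_{g<2^L}y_{u,g}$. Since $2^L\le T$, each of these variables appears in the constraint of a cut $s\le2T$. Adding these constraints, each with weight $2$, gives the bound.
\end{proof}

\section{Applications}\label{app:apps}

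\subsection{One Pass Without Deletions}

\begin{proof}[Proof of Theorem~\ref{thm:onepass}]
Given $X$, let player $u$ insert, in increasing order, the items $i$ with $X_{i,u}=1$. Under the null distribution each $f_i$ is binomial with mean $1$, so $\E\,e^{f_i}\le e^{e-1}$. Hence $\E f_i^k\le c_k$ for a constant $c_k\ge1$ that does not depend on $T$. Thus $F_k\le100c_kn$ with probability at least $0.99$.

Let $t$ be the least integer with $t^k>400c_kn$. Under the planted distribution, $F_k\ge t^k$ with probability at least $0.99$. For large $n$ the stream has at most $nT\le n^2$ updates.

The players run the algorithm and pass on its register, together with a counter of $O(\log n)$ bits for the position in the stream. They accept if the estimate exceeds $200c_kn$. The planted distribution is accepted with probability at least $0.99\cdot\frac23$, and the null distribution with probability at most $\frac13+0.01$. The difference exceeds $1/4$, and by averaging it still does for some fixed value of the random string. Theorem~\ref{thm:path} gives $S+O(\log n)=\Omega(n/(t^2\log t))$, and $t=\Theta(n^{1/k})$.
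\end{proof}

\subsection{Many Passes With Deletions}

\begin{proof}[Proof of Theorem~\ref{thm:multipass}]
Let $n$ be large, $t=\lceil(4n)^{1/k}\rceil+2$ and $q=n^2$. Given an instance of $\GAP_{n,t,q}$, Alice and Bob add a shared uniform vector in $\Z_q^n$ to their inputs, and represent the results by integers in $\{0,\dots,q-1\}$. Except with probability $n(t+1)/q=o(1)$, every integer difference $a_i-b_i$ then has absolute value at most $t+1$.

Alice adds $a_i$ to $f_i$ for every $i$, and then Bob subtracts $b_i$ for every $i$. If all coordinates are light, then $F_k\le n$. If one is heavy, then $F_k\ge(t-1)^k>4n$. So the algorithm gives a protocol with error $1/3+o(1)$ and $2P-1$ messages of $S$ qubits each. By Theorem~\ref{thm:gap}, $(2P-1)^2S=\Omega(n/(t^2\log^2n))$.
\end{proof}

\subsection{A Protocol for Promise Set-Disjointness}\label{app:disj}

\begin{proof}[Proof of Proposition~\ref{prop:disj}]
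We first allow messages of $n$ qubits, one for each item and initially $|0\rangle$. Let $\theta=\pi/(2(t-1))$. Each player $j<t$ resets to $|0\rangle$ the qubits outside her set, and rotates those inside it by $\theta$. Player $t$ measures all qubits and reports an intersection if she sees a $1$ at an element of her set.

After player $j<t$ the state is a product. The qubit of the common element, if there is one, is $\cos(j\theta)|0\rangle+\sin(j\theta)|1\rangle$. The qubits of the other elements of her set are $\cos\theta|0\rangle+\sin\theta|1\rangle$, and the rest are $|0\rangle$. So the answer is always correct.

The Hamming weight of each message is a sum of independent bits with mean at most $1+2n\theta^2/t=O(1+n/t^3)$. By the Chernoff bound it exceeds some $K=O(n/t^3+\log n)$ with probability at most $(100t)^{-2}$. Let each sender measure whether the weight is at most $K$, and send $|0^n\rangle$ if it is not. This changes the ideal message by at most $1/(50t)$ in trace distance, so the final error is at most $1/50$. Each message now lies in a fixed space of dimension at most $(n+1)^K$.
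\end{proof}

\section{Proof of Theorem~\ref{thm:path}}

\subsection{A divergence with bounded tests}

Call an operator $B$ a \emph{test} if $0\prec B\preceq2I$. For states $\varphi$ and $\sigma$ define
\[\dv(\varphi,\sigma)=\sup_{B\text{ a test}}\left[\,2-\Tr(B\sigma)-\Tr(B^{-1}\varphi)\,\right].\]
Without the upper bound on $B$ this is Alberti's formula~\cite{Alb83} for $\beta(\varphi,\sigma)^2$. The upper bound is used in Lemma~\ref{lem:scales}.

\begin{lemma}\label{lem:div}
The following hold.
\begin{enumerate}
\item[(i)] $\dv(\sigma,\sigma)=0$.
\item[(ii)] $\dv(\Lambda\varphi,\Lambda\sigma)\le\dv(\varphi,\sigma)$ for every channel $\Lambda$.
\item[(iii)] If $0\preceq A\preceq I$, then $\dv(\varphi,\sigma)\ge\frac56\Tr(A(\varphi-\sigma))-\frac16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $B+B^{-1}\succeq2I$, with equality for $B=I$. For (ii), if $B$ is a test then so is $\Lambda^*(B)$. By~\eqref{eq:choi}, its value on $(\varphi,\sigma)$ is at least the value of $B$ on $(\Lambda\varphi,\Lambda\sigma)$. For (iii), take $B=\frac23I+\frac56A$. Convexity of $1/x$ on $[\frac23,\frac32]$ gives $B^{-1}\preceq\frac32I-\frac56A$.
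\end{proof}

\subsection{Stopping at a random scale}

The next lemma is the main step. It lets us change the second argument of $\dv$ from $\tau$ to $\sigma$, provided we then wait for a random number of steps. Except at the last scale, the cost is quadratic in the distance between $\sigma$ and $\tau$.

\begin{lemma}\label{lem:scales}
Let $\Lambda_0,\dots,\Lambda_{L-1}$ be channels and let $\varphi_0,\sigma_0,\tau_0$ be states. Put $\varphi_{\ell+1}=\Lambda_\ell\varphi_\ell$, and define $\sigma_{\ell+1}$ and $\tau_{\ell+1}$ in the same way. Let $\beta_\ell=\beta(\sigma_\ell,\tau_\ell)$. Then
\[\sum_{\ell=0}^L\pi_\ell\,\dv(\varphi_\ell,\sigma_\ell)\ \le\ \dv(\varphi_0,\tau_0)+10\sum_{\ell<L}2^\ell\beta_\ell^2+2\beta_L.\]
\end{lemma}
\begin{proof}
Fix tests $B_0,\dots,B_L$. Put $H_L=B_L$, and for $\ell=L-1,\dots,0$ put
\[K_\ell=\Lambda_\ell^*(H_{\ell+1}),\qquad H_\ell=2\left(B_\ell^{-1}+K_\ell^{-1}\right)^{-1}.\]
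All of these are tests. We will evaluate $H_0$ on the pair $(\varphi_0,\tau_0)$.

Let $\Delta_\ell=B_\ell-K_\ell$ and $G_\ell=\frac12(B_\ell+K_\ell)-H_\ell$. With $\Sigma=B_\ell+K_\ell$ we have
\[H_\ell=2B_\ell\Sigma^{-1}K_\ell=\tfrac12(\Sigma+\Delta_\ell)\Sigma^{-1}(\Sigma-\Delta_\ell)=\tfrac12\Sigma-\tfrac12\Delta_\ell\Sigma^{-1}\Delta_\ell .\]
So $G_\ell=\frac12\Delta_\ell\Sigma^{-1}\Delta_\ell$. Since $\Sigma\preceq4I$ and $H_\ell\succ0$,
\begin{equation}\label{eq:G}
\tfrac18\Delta_\ell^2\preceq G_\ell\preceq2I.
\end{equation}
Write $g_\ell=\Tr(G_\ell\sigma_\ell)\ge0$.

We begin with $\varphi$. By the definition of $H_\ell$ and~\eqref{eq:choi},
\[\Tr(H_\ell^{-1}\varphi_\ell)\le\tfrac12\Tr(B_\ell^{-1}\varphi_\ell)+\tfrac12\Tr(H_{\ell+1}^{-1}\varphi_{\ell+1}).\]
Iterating gives
\begin{equation}\label{eq:phi}
\Tr(H_0^{-1}\varphi_0)\le\sum_{\ell=0}^L\pi_\ell\Tr(B_\ell^{-1}\varphi_\ell).
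\end{equation}
For $\sigma$ we have $\Tr(H_\ell\sigma_\ell)=\frac12\Tr(B_\ell\sigma_\ell)+\frac12\Tr(H_{\ell+1}\sigma_{\ell+1})-g_\ell$. Iterating gives
\begin{equation}\label{eq:sigma}
\Tr(H_0\sigma_0)=\sum_{\ell=0}^L\pi_\ell\Tr(B_\ell\sigma_\ell)-\sum_{\ell<L}2^{-\ell}g_\ell.
\end{equation}

It remains to pass from $\sigma_0$ to $\tau_0$. Let $Z_\ell=H_\ell-K_\ell=\frac12\Delta_\ell-G_\ell$. Since $\Tr(K_\ell(\tau_\ell-\sigma_\ell))=\Tr(H_{\ell+1}(\tau_{\ell+1}-\sigma_{\ell+1}))$, we can telescope:
\[\Tr(H_0(\tau_0-\sigma_0))=\sum_{\ell<L}\Tr(Z_\ell(\tau_\ell-\sigma_\ell))+\Tr(H_L(\tau_L-\sigma_L)).\]
The last term is at most $\|H_L-I\|\cdot\|\tau_L-\sigma_L\|_1\le2\beta_L$.

For the other terms, $\|Z_\ell\|\le2$ because $Z_\ell$ is a difference of two tests. By~\eqref{eq:G},
\[Z_\ell^2\preceq\tfrac12\Delta_\ell^2+2G_\ell^2\preceq8G_\ell.\]
Choose purifications $v$ of $\sigma_\ell$ and $v+e$ of $\tau_\ell$ with $\|e\|=\beta_\ell$. Then $\|Z_\ell v\|^2\le8g_\ell$, and
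\begin{align*}
\Tr(Z_\ell(\tau_\ell-\sigma_\ell))&=2\operatorname{Re}\langle Z_\ell v,e\rangle+\langle e,Z_\ell e\rangle\\
&\le2\beta_\ell\sqrt{8g_\ell}+2\beta_\ell^2\\
&\le2^{-\ell}g_\ell+(8\cdot2^\ell+2)\beta_\ell^2 .
\end{align*}
Therefore
\begin{equation}\label{eq:cross}
\Tr(H_0(\tau_0-\sigma_0))\le\sum_{\ell<L}2^{-\ell}g_\ell+10\sum_{\ell<L}2^\ell\beta_\ell^2+2\beta_L.
\end{equation}

Add~\eqref{eq:phi},~\eqref{eq:sigma} and~\eqref{eq:cross}. The terms $g_\ell$ cancel, and we get
\[2-\Tr(H_0\tau_0)-\Tr(H_0^{-1}\varphi_0)\ge\sum_{\ell=0}^L\pi_\ell\left[2-\Tr(B_\ell\sigma_\ell)-\Tr(B_\ell^{-1}\varphi_\ell)\right]-10\sum_{\ell<L}2^\ell\beta_\ell^2-2\beta_L.\]
The left side is at most $\dv(\varphi_0,\tau_0)$. Taking the supremum over $B_0,\dots,B_L$ proves the lemma.
\end{proof}

\subsection{From the cut constraints to a lower bound}

We use the notation of Appendix~\ref{app:lp}. Condition on the item $i$ and the positions $u_1,\dots,u_{t+1}$ of the planted distribution. The players' inputs are then independent. Let $\varphi^s$ be the state after player $s$. It is obtained from $\sigma^0$ by applying $\cE_u^i$ at $u\in\{u_1,\dots,u_t\}$ and $\cE_u$ at every other $u$. For $1\le m\le t+1$ define
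\[\Phi_m=\E\,\dv\left(\varphi^{u_m-1},\sigma^{u_m-1}\right),\]
where the expectation is over the item and the positions. By Lemma~\ref{lem:div}(i), $\Phi_1=0$.

From position $u_{t+1}$ on, both states go through the same channels. Also, neither state changes after position $T$. So $\Phi_{t+1}\ge\E\,\dv(\varphi^T,\sigma^T)$ by Lemma~\ref{lem:div}(ii). Applying Lemma~\ref{lem:div}(iii) to the accepting operator of the protocol gives
\begin{equation}\label{eq:end}
\Phi_{t+1}\ge\frac56\cdot\frac14-\frac16=\frac1{24}.
\end{equation}

Next we bound $\Phi_{m+1}-\Phi_m$ for $m\le t$. Fix $i$ and $u_1,\dots,u_m$, and write $u=u_m$. These determine $\varphi^{u-1}$ and $\varphi^u$. Apply Lemma~\ref{lem:scales} with
\[\varphi_0=\varphi^u,\qquad\sigma_0=\sigma^u,\qquad\tau_0=\tau_i^{u,u},\qquad\Lambda_\ell=\cE_{u+2^{\ell+1}-1}\cdots\cE_{u+2^\ell}.\]
Then $\sigma_\ell=\sigma^{u+2^\ell-1}$ and $\beta_\ell=\beta_i(u,u+2^\ell-1)$. We identify the two divergence terms in the lemma.
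\begin{itemize}
\item The scale $\ell_m$ is independent of what we have fixed. If $\ell_m=\ell$, then $\varphi^{u_{m+1}-1}=\varphi_\ell$ and $\sigma^{u_{m+1}-1}=\sigma_\ell$. So the left side of the lemma is the conditional expectation of $\dv(\varphi^{u_{m+1}-1},\sigma^{u_{m+1}-1})$.
\item The states $\varphi_0$ and $\tau_0$ are the images of $\varphi^{u-1}$ and $\sigma^{u-1}$ under the same channel $\cE_u^i$. So $\dv(\varphi_0,\tau_0)\le\dv(\varphi^{u-1},\sigma^{u-1})$.
\end{itemize}
Let $b_i(u)=\sum_{\ell=0}^L2^\ell\beta_i(u,u+2^\ell-1)^2$. Taking expectations, and using Jensen's inequality for the term $\beta_L$, we get
\[\Phi_{m+1}\le\Phi_m+10\,\E\,b_i(u_m)+2\sqrt{2^{-L}\,\E\,b_i(u_m)}.\]

The position $u_m$ is independent of $i$. It takes any given value with probability at most $2/T$, because $u_1$ is uniform on $[T/2]$ and independent of the scales. Also $b_i(u)=0$ for $u>T$. By Lemma~\ref{lem:lp},
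\[\E\,b_i(u_m)\le\frac2T\sum_{u=1}^T\sum_{\ell=0}^L2^\ell y_{u,2^\ell-1}\le\frac{8TS}n.\]
Put $x=tTS/n$. Summing over $m$ and using $2^L\ge t$ gives
\[\Phi_{t+1}\le80x+6\sqrt x.\]
With~\eqref{eq:end} this forces $x=\Omega(1)$. Since $T=O(t\log t)$, Theorem~\ref{thm:path} follows.\qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

We use two distributions on a single pair $(a,b)\in\Z_q^2$. In both, $b$ is uniform and independent of $a-b$. Under $\mu_0$, the difference $a-b$ equals $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Under $\mu_1$ we also add an independent uniform element of $\{-t,t\}$ to the difference. So $\mu_0$ is supported on light differences and $\mu_1$ on heavy ones. Put $\mu_z=(1-z)\mu_0+z\mu_1$.

We take protocols in purified form, with prior entanglement and message registers of fixed sizes. Run a protocol $\Pi$ on the state $\sum_{a,b}\sqrt{\mu(a,b)}\,|a,b\rangle_R|a\rangle|b\rangle$, where neither player holds $R$. Its \emph{quantum information cost}~\cite{Tou15} is
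\[\QIC(\Pi,\mu)=\frac12\sum_jI(R;C_j\mid V_j).\]
Here $C_j$ is the $j$th message, and $V_j$ consists of all other registers that its receiver holds at that time. We use two published results.

\begin{lemma}[\cite{Tou15}]\label{lem:compress}
For every $\Pi$, $\mu$ and $\eta>0$, and all large enough $M$, there is a protocol with at most $M(\QIC(\Pi,\mu)+\eta)$ qubits of communication that has the following property. On inputs from $\mu^M$, the joint distribution of its inputs and outputs is within total variation distance $\eta$ of that of $M$ independent runs of $\Pi$.
\end{lemma}

\begin{lemma}[\cite{LS09}]\label{lem:gamma}
The acceptance probability of a protocol with $c$ qubits of communication and prior entanglement can be written as $\acc(a,b)=\langle\alpha_a,\gamma_b\rangle$, for vectors of norm at most $2^c$.
\end{lemma}

\subsection{Finding many heavy coordinates}

\begin{lemma}\label{lem:many}
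Let $0<w\le1/(4t^2)$ and let $m\ge1$ be an integer. Consider a protocol on $\Z_q^M\times\Z_q^M$ with $c$ qubits of communication. Suppose that it never accepts when $a-b$ has fewer than $m$ heavy coordinates, and that it accepts $\mu_w^M$ with probability at least $1/2$. Then
\[2c+2\ge\frac m{14\,t\sqrt w}.\]
\end{lemma}
\begin{proof}
Let $p(z)=\sum_{a,b}\mu_z^M(a,b)\,\acc(a,b)$. This is a polynomial in $z$. It maps $[0,1]$ into $[0,1]$, and $p(w)\ge1/2$. In the expansion of $((1-z)\mu_0+z\mu_1)^M$, the terms with fewer than $m$ factors $\mu_1$ contribute nothing. So $z^m$ divides $p$.

Let $\rho=1/(2t^2)$. We claim that $|p(z)|\le4^c$ for all complex $z$ with $|z|\le\rho$. Put $h(\delta)=\E_b\,\acc(b+\delta,b)$, and expand $h(\delta)=\sum_\xi\hat h(\xi)e^{\mathrm i\xi\cdot\delta}$ over $\xi\in(\frac{2\pi}q\Z_q)^M$. By Lemma~\ref{lem:gamma}, each $\hat h(\xi)$ is an inner product of corresponding Fourier coefficients of $a\mapsto\alpha_a$ and $b\mapsto\gamma_b$. The Cauchy--Schwarz inequality and Parseval's identity give $\sum_\xi|\hat h(\xi)|\le4^c$. By the definition of $\mu_z$,
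\[p(z)=\sum_\xi\hat h(\xi)\prod_{j=1}^M\cos^2(\xi_j/2)\left(1-2z\sin^2(t\xi_j/2)\right).\]
Put $s=\sin^2(\xi_j/2)$. Since $|\sin t\theta|\le t|\sin\theta|$, the $j$th factor has modulus at most $(1-s)(1+2|z|t^2s)\le1-s^2\le1$. This proves the claim.

Let $\tilde p$ consist of the terms of $p$ of degree at most $d=2c+2$. By Cauchy's estimate, the coefficient of $z^j$ in $p$ has modulus at most $4^c\rho^{-j}$. Hence $|p-\tilde p|\le4^c2^{-d}=1/4$ on $[0,\rho/2]$.

Put $Q(y)=\tilde p(\rho y^2/2)$ and $y_0=\sqrt{2w/\rho}=2t\sqrt w\le1$. The polynomial $Q$ has degree at most $2d$ and is divisible by $y^{2m}$. It is bounded by $5/4$ on $[-1,1]$, and $Q(y_0)\ge1/4$. Bernstein's inequality for the growth of a polynomial outside $[-1,1]$ gives, for all complex $y$,
\[|Q(y)|\le\tfrac54\left(|y|+\sqrt{1+|y|^2}\right)^{2d}\le\tfrac54\,e^{2d|y|}.\]
Suppose that $y_0\le m/d$. The maximum principle for $Q(y)/y^{2m}$ on the disc of radius $m/d$ gives
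\[\frac14\le\frac54\left(\frac{e\,d\,y_0}m\right)^{2m},\]
so $dy_0/m\ge1/(e\sqrt5)>1/7$. If $y_0>m/d$, the same conclusion is immediate. Thus $d\ge m/(7y_0)$.
\end{proof}

\subsection{A protocol for one coordinate}

Suppose $\GAP_{n,t,q}$ has a protocol with $r$ messages and $C$ qubits. We may assume $r\le n$, since otherwise the theorem only asserts $C=\Omega(1)$. For a small absolute constant $\kappa\in(0,\frac12]$, fixed below, define $w$ by
\[\sqrt w=\frac\kappa{t\,r\log n}.\]
Run $O(\log n)$ copies of the protocol in parallel and take the majority. This gives an $r$-message protocol with error at most $w/2$ and $C'=O(C\log n)$ qubits.

\begin{lemma}\label{lem:single}
There is an $r$-message protocol $\Pi$ on $\Z_q\times\Z_q$ in which Bob tells light differences from heavy ones with error at most $w/2$, and
\[\QIC(\Pi,\mu_w)\le C'/n+O(rw\log(q/w)).\]
\end{lemma}
\begin{proof}
The two steps are the direct sum and continuity arguments of~\cite{Tou15,BGKMT18}. We include them for completeness.

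Run the amplified protocol on $\mu_0^n$, with purifying register $R=R_1\cdots R_n$. Since $I(R;C_j\mid V_j)$ is at most twice the number of qubits in $C_j$, the information cost is at most $C'$. Define $\Pi_i$ by placing the actual input in coordinate $i$. The other coordinates, in purified form, become part of the prior entanglement. Bob holds $R_{<i}$ and Alice holds $R_{>i}$, and neither acts on them. The other coordinates are light, so $\Pi_i$ has error at most $w/2$.

For a message to Bob, the chain rule gives $\sum_iI(R_i;C_j\mid V_jR_{<i})=I(R;C_j\mid V_j)$. For a message to Alice, the same holds with $R_{>i}$ in place of $R_{<i}$. So $\sum_i\QIC(\Pi_i,\mu_0)\le C'$, and some $\Pi=\Pi_i$ has $\QIC(\Pi,\mu_0)\le C'/n$.

Now consider the $j$th message of $\Pi$, and let $U_j$ be the registers kept by its sender. The global state is pure, so
\[I(R;C_j\mid V_j)=H(C_j\mid V_j)+H(C_j\mid U_j).\]
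The state of $U_jC_jV_j$ is linear in the input distribution. Mixing two states with weights $1-w$ and $w$ raises a conditional entropy by at most the binary entropy $h_2(w)$ above the weighted average. Under $\mu_1$ we have $I(R;C_j\mid V_j)\le2\log\dim R=4\log q$. Summing over the $r$ messages gives
\[\QIC(\Pi,\mu_w)\le\QIC(\Pi,\mu_0)+r\left(2w\log q+h_2(w)\right).\qedhere\]
\end{proof}

\subsection{Compressing many copies}

Apply Lemma~\ref{lem:compress} to $\Pi$ and $\mu_w$, with $\eta=w$ and $M$ large. Bob obtains a list of coordinates that are reported to be heavy. If the list has more than $2wM$ entries, he rejects. Otherwise he sends it to Alice, who returns her values at those coordinates. Bob accepts if at least $m=\lceil wM/2\rceil$ of them are in fact heavy. These two extra messages can be padded to a fixed length of $O(wM\log(q/w))$ bits. So for an absolute constant $A$, the total communication is
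\[c\le M\left(C'/n+A\,rw\log(q/w)\right).\]

This protocol never accepts an input with fewer than $m$ heavy coordinates. In one run of $\Pi$ on $\mu_w$, the coordinate is reported with probability at most $3w/2$. It is both heavy and reported with probability at least $3w/4$. By the law of large numbers, the protocol accepts $\mu_w^M$ with probability at least $1-w-o(1)\ge1/2$. Since $w\le1/(4t^2)$, Lemma~\ref{lem:many} applies. Dividing by $2M$ and letting $M\to\infty$ gives
\[\frac{C'}n+A\,rw\log(q/w)\ge\frac{\sqrt w}{56\,t}.\]

As $q\le n^2$ and $r,t\le n$, we have $\log(q/w)\le8\log n+2\log(1/\kappa)$. The second term on the left is therefore at most $A\kappa\,(8+2\log(1/\kappa))\sqrt w/t$. Fix $\kappa$ so small that this is at most $\sqrt w/(112\,t)$. Then
\[C'\ge\frac{n\sqrt w}{112\,t}=\Omega\left(\frac n{t^2\,r\log n}\right).\]
Since $C'=O(C\log n)$, Theorem~\ref{thm:gap} follows.\qed

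\end{document}
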